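\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{prop}[theorem]{PROPOSITION}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{REMARK}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\ls}{L^2(\mathbb S^{n-1})}
\newcommand{\En}{\mathcal E}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Completeness of Averaged Scattering Solutions\\ from a Single Energy Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Weder's theorem that, for electromagnetic potentials decaying like $|x|^{-\rho}$, $\rho>1$, the averaged scattering solutions approximate every $L^2$ solution of the Schr\"odinger equation in a smooth bounded domain of $\R^n$, $n\ge2$. One inequality, obtained by differentiating an energy on spheres, replaces the spectral representation, Privalov's theorem, interpolation and the growth theorem for generalized eigenfunctions. The complement of the domain has to be connected. This condition is missing from the original statement, and we show that it is necessary for every potential.

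The argument also shortens the proof that the scattering matrix at one energy determines an electric potential and a magnetic field in $\R^n$, $n\geq3$, that are known outside a ball.
\end{abstract}

\section{Introduction}

Our starting point is the equation
\begin{equation}\label{eq}
(i\nabla+A)^2\phi+V\phi=E\phi,\qquad E>0,
\end{equation}
in $\R^n$, $n\ge2$, where $V$ and $A$ are real and decay like $|x|^{-\rho}$ with $\rho>1$. For large $\rho$, each plane wave of energy $E$ gives rise to a scattering solution. For $\rho$ close to $1$ these solutions need not exist, but their averages $\phi_{+,f}$ over the incident direction, with a density $f\in\ls$, can still be defined \cite{ag,ya1}.

For $A=0$, Eidus \cite{ei} ($\rho>n$) and Weder \cite{we1} ($\rho>(n+1)/2$) showed that the scattering solutions are complete among the solutions in a bounded domain $K$. Weder \cite[Theorem 3.1]{we} then obtained completeness of the $\phi_{+,f}$ for all $\rho>1$, with magnetic potentials and local singularities. This is the theorem we reprove.

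We keep the duality argument of Lax and Malgrange \cite{lax,mal}, as Weder does. If $\varphi\in L^2(K)$ is orthogonal to all the $\phi_{+,f}$, the task is to show that the boundary value $\psi$ of the resolvent applied to $\varphi$ vanishes near infinity. The proofs known to us first establish that $\psi$ decays faster than a spherical wave, and then convert decay into vanishing. In \cite{we} the decay comes from the spectral representation of the perturbed operator, its H\"older continuity, Privalov's theorem and interpolation. The conversion is the growth theorem of Arai and Uchiyama \cite{au}. For exponentially decaying potentials, Uhlmann and Vasy \cite{uv} and P\"aiv\"arinta, Salo and Uhlmann \cite{psu} get decay from spatial asymptotics, a boundary pairing and division of Fourier transforms. To adapt that route to \eqref{eq} one still needs a growth theorem. The recent proofs of such theorems in \cite{is,la} have two stages of their own: super-exponential decay, followed by vanishing.

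We do not estimate the decay of $\psi$ at all. We approximate $\psi$ by functions $\psi_\epsilon\in L^2$ at the complex energy $E-i\epsilon$. Orthogonality says that $\epsilon\|\psi_\epsilon\|^2\to0$, and the inequality of Lemma \ref{key} turns this directly into $\psi=0$ on every large sphere. Apart from standard functional analysis and Sobolev space theory, we quote only two results: the limiting absorption principle for the \emph{free} Laplacian, and local unique continuation. Even the existence of the $\phi_{+,f}$ follows from the same lemmas (Remark \ref{lap}), so no growth theorem is concealed in their definition.

The devices behind Lemma \ref{key} are not new. Weighted energies on spheres go back to Kato \cite{ka}. Vakulenko \cite{va} excluded positive eigenvalues with a single commutator estimate, absorbing the potential by the exponential of an integrable function; see also \cite[Theorem 12.2]{si}. Closest to our computation is that of Datchev \cite{da}, who, following \cite{cv,rt}, combines the spherical energy with a bounded Carleman weight to estimate the semiclassical resolvent at complex energies. What we add is an explicit weight that handles first order perturbations at a fixed energy, and the observation that the resulting inequality gives completeness in one step.

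One correction is needed. In the arXiv version of \cite{we}, the theorem is stated for every smooth bounded connected $K$, but its unique continuation step requires $\R^n\setminus\overline K$ to be connected. This is the usual condition for Runge approximation; see \cite[Proposition 3.4]{ss} for the free equation. Proposition \ref{holes} shows that without it the conclusion fails for all $V$, $A$ and $E$. Thus we prove the theorem in exactly the cases in which it is true. The applications in \cite{we} use only balls and are unaffected.

Those applications concern inverse scattering at a fixed energy. To reach them, Weder proves a further lemma on the equality of scattering solutions outside a ball, using a division theorem and \cite{au} once more. We use instead the classical two-potential identity, in the manner of \cite{uv,psu}. As in \cite{we}, the last step rests on the theory of inverse boundary value problems.

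Section 2 fixes the hypotheses and states the quoted results. Section 3 proves completeness, and Section 4 treats the inverse problem.

\section{Basic Results}

We write
\[
H=(i\nabla+A)^2+V=H_0+Q,\qquad H_0=-\Delta,\qquad Q=2iA\cdot\nabla+i\dv A+A^2+V .
\]
Throughout, $V$ and $A$ are real and
\begin{equation}\label{hyp}
V,\ \dv A,\ A^2\in L^\kappa_{\rm loc},\qquad
|V|+|A|+|\dv A|\le C|x|^{-\rho}\ \text{ for large }|x|,\quad\rho>1,
\end{equation}
where $\kappa=2$ if $n=2,3$, $\kappa>2$ if $n=4$, and $\kappa=n/2$ if $n\ge5$. The hypotheses of \cite[Theorem 3.1]{we} imply these. We may take $\rho\le2$, and we fix $E>0$ and $s$ with $1/2<s<\rho/2$.

Let $\HH^m$ be the Sobolev spaces, and set $L^2_s=(1+|x|^2)^{-s/2}L^2$ and $\HH^{2,-s}=(1+|x|^2)^{s/2}\HH^2$. We write $(u,v)=\int u\overline v$. By the Sobolev embedding theorems, $Q:\HH^{2,-s}\to L^2_s$ is compact and symmetric, and $H$ is self-adjoint on $\HH^2$. With the unitary Fourier transform, the trace operator
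\[
(T_0h)(\omega)=2^{-1/2}E^{(n-2)/4}\,\hat h(E^{1/2}\omega)
\]
is bounded from $L^2_s$ to $\ls$.

\begin{theorem}[Agmon {\cite[Theorem 4.1]{ag}}]\label{free}
The limits $R_{0,\pm}=\lim_{\epsilon\downarrow0}(H_0-E\mp i\epsilon)^{-1}$ exist in the norm of bounded operators from $L^2_s$ to $\HH^{2,-s}$, and $\im(R_{0,\pm}h,h)=\pm\pi\|T_0h\|^2$.
\end{theorem}

\begin{theorem}[Wolff \cite{wo}; see also \cite{lw}]\label{ucp}
Let $\Omega\subset\R^n$, $n\ge3$, be open and connected, $a\in L^{n/2}_{\rm loc}(\Omega)$ and $b\in L^n_{\rm loc}(\Omega)$. If $u\in\HH^2_{\rm loc}(\Omega)$ satisfies $|\Delta u|\le a|u|+b|\nabla u|$ and vanishes on a nonempty open set, then $u=0$.
\end{theorem}

By \eqref{hyp} this applies to $\HH^2_{\rm loc}$ solutions of \eqref{eq}. For $n=2$, regard them as functions on $\Omega\times\R$.

The limits $R_\pm=\lim_{\epsilon\downarrow0}(H-E\mp i\epsilon)^{-1}$ exist in the same topology. This is classical, and Remark \ref{lap} contains a proof. They satisfy $R_+^*=R_-$ and $R_\pm=R_{0,\pm}(I-QR_\pm)$. For $f\in\ls$, the free and the perturbed averaged scattering solutions are
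\[
\phi_{0,f}(x)=\int_{\mathbb S^{n-1}}e^{iE^{1/2}x\cdot\omega}f(\omega)\,d\omega,\qquad
\phi_{\pm,f}=(I-R_\pm Q)\phi_{0,f}.
\]
They belong to $\HH^{2,-s}$, and $\phi_{0,f}$ is a fixed nonzero multiple of $T_0^*f$. The functions $\phi_{\pm,f}$ solve \eqref{eq}, and the resolvent identity gives
\begin{equation}\label{LS}
\phi_{0,f}=\phi_{\pm,f}+R_{0,\pm}Q\phi_{\pm,f}.
\end{equation}
In Section 4 we also need the standard stationary formula for the scattering matrix \cite{ku,ya2},
\begin{equation}\label{S}
(S(E)f,g)=(f,g)-ic_E\,(Q\phi_{+,f},\phi_{0,g}),\qquad c_E=\tfrac12E^{(n-2)/2}(2\pi)^{1-n}.
\end{equation}

\section{Completeness of Solutions}

Let $\N(K)$ be the space of solutions of \eqref{eq} in $L^2(K)$. It consists of the $u\in L^2(K)$ such that $(u,(H-E)\chi)=0$ for all $\chi\in C_0^\infty(K)$.

\begin{theorem}\label{main}
Assume \eqref{hyp}. Let $K\subset\R^n$, $n\ge2$, be a bounded open set with smooth boundary such that $\R^n\setminus\overline K$ is connected. Then the restrictions to $K$ of the $\phi_{+,f}$, $f\in\ls$, are dense in $\N(K)$. Moreover, every $\varphi\in L^2(K)$ orthogonal to all of them has the form $\varphi=(H-E)\psi$ with $\psi\in\HH^2_0(K)$. The same holds for the $\phi_{-,f}$.
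\end{theorem}

The proof rests on the following inequality. In it and in its proof, norms and inner products are those of $\ls$, and $\nabla_\omega$, $\Delta_\omega$ are the gradient and the Laplacian on the unit sphere.

\begin{lemma}\label{key}
There is $r_0$ such that for each $r\ge r_0$ and $\delta>0$ there is a constant $C_{r,\delta}$ with
\begin{equation}\label{ineq}
\|v(r\,\cdot)\|^2\le\delta\,\|\nabla_\omega v(r\,\cdot)\|^2
+C_{r,\delta}\int_{|x|>r}|(H-E)v|\,(|v|+|\nabla v|)\,dx
\end{equation}
for all $v\in\HH^2(\R^n)$.
\end{lemma}

\begin{proof}
A dilation reduces us to $E=1$. Both sides are continuous on $\HH^2$, so we may take $v\in C_0^\infty$. In polar coordinates let $w=r^{(n-1)/2}v$ and $J=r^{(n-1)/2}(H-1)v$. With primes denoting $\partial_r$,
\[
w''=-r^{-2}\Delta_\omega w-w+G-J,\qquad G=r^{(n-1)/2}Qv+\tfrac14(n-1)(n-3)r^{-2}w .
\]

\emph{The energy.} For a Lipschitz function $p(r)\ge0$, put
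\begin{gather*}
z=w'+pw,\qquad q=1+p^2,\qquad Y=r^{-2}\|\nabla_\omega w\|^2,\\
\En=\|z\|^2+q\|w\|^2-Y,\qquad N=\|z\|^2+q\|w\|^2+Y .
\end{gather*}
By \eqref{hyp}, $\|G\|\le C_1r^{-\rho}N^{1/2}$ for large $r$, where $C_1$ does not depend on $p$ or $v$. From
\[
w'=z-pw,\qquad z'=-r^{-2}\Delta_\omega w-qw+pz+p'w+G-J
\]
we obtain, since the terms in $(w,z)$ and $(\Delta_\omega w,z)$ cancel,
\begin{equation}\label{id}
\En'+2p\,\En=4p\|z\|^2+q'\|w\|^2+\frac2rY+2\re(p'w+G-J,z).
\end{equation}

\emph{The weight.} Let $\sigma=(2C_1+1)r^{-\rho}$. Choose $r_0\ge1$ so that the bound on $G$ holds and $\sigma<1/r$ for $r\geq r_0$. For $\tau>0$ define, on $[r_0,\infty)$,
\[
t=\frac\tau r\exp\Big(-\int_r^\infty\sigma\Big),\qquad p=\min(t,t^2),\qquad b=\sigma-\frac{q'}q .
\]
Put $d=1/r-\sigma>0$. Then $p'=-dp$ where $p>1$, and $p'=-2dp$ where $p<1$. In both cases $0\le-q'/q=-2pp'/(1+p^2)\le2d$. Hence
\begin{equation}\label{wt}
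\sigma\le b\le\frac2r-\sigma,\qquad |p'|\le\frac{2p}r .
\end{equation}
Since $p\le\tau^2/r^2$ and $q$ decreases to $1$, the function $2p+b$ is integrable on $[r_0,\infty)$.

\emph{Integration.} Add $b\,\En$ to \eqref{id}. By \eqref{wt} and $q'+bq=\sigma q$,
\[
\En'+(2p+b)\En\ge4p\|z\|^2+\sigma N+2\re(p'w+G-J,z).
\]
The first two terms on the right absorb the contributions of $p'w$ and $G$, because
\[
2|(p'w,z)|\le4p\|z\|^2+pr^{-2}\|w\|^2\le4p\|z\|^2+r^{-\rho}N,
\qquad 2|(G,z)|\le2C_1r^{-\rho}N .
\]
Thus $(m\En)'\ge-2m|(J,z)|$ almost everywhere, where $m=\exp\int_{r_0}^r(2p+b)$ is bounded and at least $1$. As $\En=0$ for large $r$, integration gives
\[
p(r)^2\|w(r)\|^2-Y(r)\le\En(r)\le2m(\infty)\int_r^\infty|(J,z)| .
\]
Finally, $|z|\le C_\tau r^{(n-1)/2}(|v|+|\nabla v|)$ pointwise. So \eqref{ineq} holds with $\delta=(rp(r))^{-2}$, which tends to $0$ as $\tau\to\infty$.
\end{proof}

\begin{lemma}\label{van}
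Let $h\in L^2_s$ satisfy $T_0h=0$, and let $\psi=R_{0,\pm}h$. If $(H-E)\psi=0$ in a connected open set $\Omega$ with bounded complement, then $\psi=0$ in $\Omega$.
\end{lemma}

\begin{proof}
Let $\psi_\epsilon=(H_0-E\mp i\epsilon)^{-1}h\in\HH^2$. By Theorem \ref{free}, $\psi_\epsilon\to\psi$ in $\HH^{2,-s}$, and
\[
\|\nabla\psi_\epsilon\|_{L^2}^2-(E\pm i\epsilon)\|\psi_\epsilon\|_{L^2}^2=(h,\psi_\epsilon)\longrightarrow(h,\psi)\in\R .
\]
The imaginary part gives $\epsilon\|\psi_\epsilon\|_{L^2}^2\to0$, and the real part then gives $\epsilon\|\psi_\epsilon\|^2_{\HH^1}\to0$. In $\Omega$ we have $h=-Q\psi$, and so $(H-E)\psi_\epsilon=\pm i\epsilon\psi_\epsilon+Q(\psi_\epsilon-\psi)$. For $r$ large and $v=\psi_\epsilon$, the integral in \eqref{ineq} is therefore at most
\[
C\epsilon\|\psi_\epsilon\|_{\HH^1}^2+C\|Q(\psi_\epsilon-\psi)\|_{L^2_s}\|\psi_\epsilon\|_{\HH^{2,-s}}\longrightarrow0 .
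\]
Letting first $\epsilon\to0$ and then $\delta\to0$ in \eqref{ineq}, we find that $\psi$ vanishes on every large sphere. Theorem \ref{ucp} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\varphi\in L^2(K)$, extended by zero, be orthogonal to all the $\phi_{+,f}$. Put $\psi=R_-\varphi$ and $h=\varphi-Q\psi$, so that $\psi=R_{0,-}h$. Then
\[
0=(\varphi,(I-R_+Q)\phi_{0,f})=(h,\phi_{0,f}),\qquad f\in\ls,
\]
which means that $T_0h=0$. Since $(H-E)\psi=\varphi$, Lemma \ref{van} gives $\psi=0$ outside $\overline K$. As $\partial K$ is smooth, $\psi$ is the limit in $\HH^2$ of functions $\chi_j\in C_0^\infty(K)$. For $u\in\N(K)$ it follows that
\[
(u,\varphi)=\lim_j\,(u,(H-E)\chi_j)=0 .
\]
Hence $\N(K)$ lies in the closure of the $\phi_{+,f}|_K$. For the $\phi_{-,f}$, interchange the signs.
\end{proof}

\begin{remark}\label{lap}
Lemmas \ref{key} and \ref{van} do not involve $R_\pm$, and they give its existence by the Fredholm argument of \cite{ag}. Suppose that $h\in L^2_s$ and $h+QR_{0,\pm}h=0$. Then $\psi=R_{0,\pm}h$ solves \eqref{eq} in $\R^n$, and $(h,\psi)=-(Q\psi,\psi)$ is real, so $T_0h=0$. By Lemma \ref{van}, $\psi=0$, and hence $h=0$. Since $QR_{0,\pm}$ is compact on $L^2_s$, the operator $I+QR_{0,\pm}$ is invertible. The resolvent identity now shows that $(H-E\mp i\epsilon)^{-1}\to R_{0,\pm}(I+QR_{0,\pm})^{-1}$.
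\end{remark}

We close the section by showing that the condition on the complement cannot be dropped.

\begin{prop}\label{holes}
Assume \eqref{hyp}, and let $K$ be a bounded open set with smooth boundary. If $\R^n\setminus\overline K$ is disconnected, the $\phi_{+,f}$ are not dense in $\N(K)$.
\end{prop}

\begin{proof}
Let $D$ be a bounded component of $\R^n\setminus\overline K$. The set $K\cup\overline D$ is open, so there is $\chi\in C_0^\infty(K\cup\overline D)$ equal to $1$ near $\overline D$. Fix $g\ne0$ and let $v=\phi_{+,g}$. By \eqref{LS} and Theorem \ref{ucp}, $v$ does not vanish identically in $D$. The function $\varphi=(H-E)(\chi v)\in L^2$ is supported in $K$, and
\[
(u,\varphi)=((H-E)u,\chi v),\qquad u\in\HH^2_{\rm loc}(\R^n).
\]
This is zero for every $u=\phi_{+,f}$. For $u=R_+(1_Dv)$, whose restriction belongs to $\N(K)$, it equals $\int_D|v|^2>0$.
\end{proof}

For such $K$, apply Theorem \ref{main} to the set $\widehat K$ obtained by filling in the holes. It shows that the $\phi_{+,f}$ have the same closure in $L^2(K)$ as the restrictions of $\N(\widehat K)$.

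\section{Inverse Problem}

Now let $n\ge3$. We consider pairs $(V_j,A_j)$, $j=1,2$, that satisfy \eqref{hyp} and
\begin{equation}\label{inv}
V_j\in L^n_{\rm loc},\qquad A_j\in C^1,\qquad|\partial^\alpha A_j(x)|\le C(1+|x|)^{-\rho-|\alpha|},\quad|\alpha|\le1 .
\end{equation}
The potentials that \cite{we} attaches to short-range magnetic fields $F_j=\operatorname{curl}A_j$ are of this kind. An index $j$ marks the objects associated with $(V_j,A_j)$.

Suppose that $F_1=F_2$ outside a ball. There, $A_1-A_2=\nabla\theta$ with
\[
\theta(x)=-\int_1^\infty x\cdot(A_1-A_2)(tx)\,dt=O(|x|^{1-\rho}).
\]
Cut $\theta$ off near the ball and replace $A_2$ by $A_2+\nabla\theta$. This gauge change preserves $F_2$. It also preserves $S_2(E)$, because $e^{i\theta}\to1$ at infinity. We may therefore assume that $A_1=A_2$ outside a larger ball.

\begin{lemma}\label{orth}
Assume \eqref{hyp} and \eqref{inv}. Let $(V_1,A_1)=(V_2,A_2)$ outside a compact subset of an open ball $B$, and put $W=Q_1-Q_2$. Suppose that $S_1(E)=S_2(E)$. Then for every $u_1\in\N_1(B)\cap\HH^1(B)$, the function $Wu_1$ is orthogonal to $\N_2(B)$ and equals $(H_2-E)\psi$ for some $\psi\in\HH^2_0(B)$.
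\end{lemma}

\begin{proof}
Let $u=\phi^{(1)}_{+,f}$ and $v=\phi^{(2)}_{-,g}$. By \eqref{LS} and $R_{0,+}^*=R_{0,-}$,
\[
(Q_1u,\phi_{0,g})-(\phi_{0,f},Q_2v)=(Q_1u,v)-(u,Q_2v)=(Wu,v).
\]
The same identity with both potentials equal to $(V_2,A_2)$ gives $(\phi_{0,f},Q_2v)=(Q_2\phi^{(2)}_{+,f},\phi_{0,g})$. Hence, by \eqref{S},
\[
-ic_E(Wu,v)=((S_1(E)-S_2(E))f,g)=0 .
\]
The operator $W:\HH^1(B)\to L^2(B)$ is symmetric, so $(u,Wv)=0$. By Theorem \ref{main} for $H_1$, we may replace $u$ by $u_1$. Thus $Wu_1$ is orthogonal to every $\phi^{(2)}_{-,g}$, and Theorem \ref{main} for $H_2$ gives both assertions.
\end{proof}

The next two theorems contain Theorems 4.2 and 4.3 of \cite{we}. We begin with the purely electric case.

\begin{theorem}\label{el}
Let $A_1=A_2=0$, and let $V_1,V_2\in L^n_{\rm loc}$ satisfy \eqref{hyp} and agree outside a ball. If $S_1(E)=S_2(E)$ for one $E>0$, then $V_1=V_2$.
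\end{theorem}

\begin{proof}
By Lemma \ref{orth}, $\int_B(V_1-V_2)u_1\overline{u_2}=0$ for all $u_j\in\N_j(B)\cap\HH^1(B)$. The rest is the argument of Sylvester and Uhlmann \cite{su}, as in \cite{we}. We use their estimate in the form of \cite[Proposition 3.1]{psu}: for $\zeta\in\mathbb C^n$ with $\zeta\cdot\zeta=E$ and $|\zeta|$ large, $-\Delta-2i\zeta\cdot\nabla$ has a right inverse $\mathcal G_\zeta$ on $L^2(B)$ such that
\[
|\zeta|\,\|\mathcal G_\zeta h\|_{L^2(B)}+\|\mathcal G_\zeta h\|_{\HH^1(B)}\le C\|h\|_{L^2(B)} .
\]
Split $V_j$ into a bounded part and a part that is small in $L^n(B)$. Sobolev's inequality then shows that $\|V_j\mathcal G_\zeta\|\to0$ as $|\zeta|\to\infty$. We obtain solutions
\[
u_j=e^{i\zeta_j\cdot x}(1+y_j),\qquad y_j=-\mathcal G_{\zeta_j}(I+V_j\mathcal G_{\zeta_j})^{-1}V_j ,
\]
where $y_j$ tends to $0$ in $L^2(B)$ and stays bounded in $L^{2n/(n-2)}(B)$.

Given $\xi\in\R^n$, choose orthonormal vectors $\mu,\nu$ perpendicular to $\xi$. Take $\zeta_{1,2}=\alpha\mu\pm(\xi/2+i\beta\nu)$, with $\alpha,\beta>0$ and $\alpha^2-\beta^2=E-|\xi|^2/4$. Then $\zeta_j\cdot\zeta_j=E$ and $\zeta_1-\overline{\zeta_2}=\xi$. Letting $\beta\to\infty$ gives $\int_B(V_1-V_2)e^{i\xi\cdot x}dx=0$ for every $\xi$.
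\end{proof}

\begin{theorem}\label{mag}
Assume \eqref{hyp} and \eqref{inv}, with $V_1,V_2$ bounded. Suppose that $V_1=V_2$ and $F_1=F_2$ outside a ball. If $S_1(E)=S_2(E)$ for one $E>0$, then $V_1=V_2$ and $F_1=F_2$ in $\R^n$.
\end{theorem}

\begin{proof}
After the gauge change above, Lemma \ref{orth} applies in a large ball $B$. For $u_1$ and $\psi$ as in that lemma,
\[
(H_2-E)(u_1+\psi)=-Wu_1+Wu_1=0 ,
\]
and $u_1+\psi$ has the same Cauchy data on $\partial B$ as $u_1$. The indices can be interchanged, so the $\HH^1(B)$ solutions of the two equations have the same set of Cauchy data. For bounded potentials on a bounded open set in dimension $n\ge3$, this set determines the electric potential and the magnetic field \cite[Theorem 1.1]{kuh}. The smooth case, which is the one used in \cite{we}, is due to \cite{nsu}.
\end{proof}

The last result of \cite{we}, Theorem 4.4 there, concerns potentials and fields given at infinity by convergent sums of homogeneous terms. It follows as in that paper: $S(E)$ determines each term by \cite[Theorem 4.2]{wy}, hence it determines $V$ and $F$ outside a ball, and Theorem \ref{mag} applies.

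\end{document}
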